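\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{All-Pay Auctions Lose at Most One Fifth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how well an all-pay auction allocates one object among bidders with
independent private values. For any number of bidders and any value
distributions, the expected value of the winner in every equilibrium is at
least $4/5$ of the expected highest value. The best published guarantee is
$1/2$. We also construct equilibria in which the ratio is below $0.8434$. The
proof compares each winner with an outsider who would choose the same bid,
and charges the losses caused by a bidder's weak types to her strong types.
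\end{abstract}

\section{Introduction}

In lobbying, litigation and research races, contestants spend resources
whether or not they win. When they are asymmetric, the one who spends most
need not be the one who values the prize most. How much value can be lost
through such misallocation? We study this question in the single-object
all-pay auction with independent private values. The \emph{efficiency} of an
equilibrium is the expected value of the winner divided by the expected
highest value, so bids count as transfers. The \emph{price of anarchy} is the
infimum of efficiency over all numbers of bidders, all distributions and all
equilibria.

For the first-price auction this number is $1-1/e^2\approx0.865$
\citep{JL}. For the all-pay auction the published bounds are far apart. The
guarantee is $1/2$ \citep{ST}, and the worst example has efficiency about
$0.844$ \citep{CST}. Our main result raises the guarantee to $4/5$. It allows
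atoms, unbounded supports, mixed strategies and any tie-breaking rule.

The argument uses the \emph{shadow value} of a bid, which is the value at
which an outsider facing all the bidders would choose that bid. In a
first-price auction no winner's value is below the shadow value of her bid. We
show that all-pay equilibria with this property have efficiency at least
$5-6\ln2\approx0.841$, and that this bound is within $0.003$ of the truth for
that class.

In general the property fails. A bidder who usually bids high faces much less
competition at low bids than an outsider would, because she does not compete
against herself. Her weak types can therefore win while holding a small
fraction of the shadow value. They can do so only because she also has strong
types. We exploit this link through a system of bookkeeping charges, in which
a bidder pays when she wins with a high value and is reimbursed when she wins
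with a low one. The incentive constraints imply that the charges never run a
deficit in expectation. A suitable choice of charges then gives the bound.

We also show that such weak winners make the worst case slightly worse than
under complete information. Together, the results place the price of anarchy
between $0.8$ and $0.8434$. We do not determine its exact value.

After a review of earlier work, Section~\ref{sec:model} sets up the auction
and collects the properties of equilibria that we use.
Section~\ref{sec:guarantee} derives the guarantee, Section~\ref{sec:example}
gives the examples, and Section~\ref{sec:conclusion} concludes. The longer
proofs are in the appendix.

\subsection{Related literature}

The two closest papers are \citet{CST} and \citet{JL}.

\citet{CST} treat complete information. Using the description of equilibria
in \citet{BKV}, they find that the worst ratio of optimal to equilibrium
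welfare is about $1.185$. Our example modifies theirs. With private
information, \citet{ST} obtain the guarantee $1/2$ by the smoothness method,
and \citet{HHT} obtain it by a covering argument; \citet{RST} survey these
methods. Smoothness bounds extend to coarse correlated equilibria, for which
$1/2$ cannot be improved \citep{KST}. Our proof relies on the independence of
the bids.

For first-price auctions, \citet{HTW} use independence to bound the values of
inefficient winners from below, and \citet{JL} find the exact constant. From
the latter we take the practice of working with bid distributions and
recovering values from them. Our shadow value is the counterpart of the value
of their pseudo bidder. \citet{CJLT} give a short proof of the first-price
bound. They measure the loss of the highest-valued bidder against the pseudo
bidder's value and control it with a potential function.
Theorem~\ref{thm:first} below is an all-pay analogue of that comparison. The
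charges of Lemma~\ref{lem:charge} deal with two difficulties that are absent
under first-price rules: winners below the shadow value, and ranges of bids
that an outsider would never use.

Equilibria of the asymmetric all-pay auction are well understood with two
bidders \citep{AL,Ding}. With more bidders, some may drop out or leave gaps in
their bids \citep{PR}. We handle such behavior with concave envelopes and
never solve for an equilibrium.

\section{The model}\label{sec:model}

There are $n\ge2$ risk-neutral bidders. Their values $v_i\ge0$ are independent
and have finite means. Each bidder learns her value and submits a bid
$b_i\ge0$, possibly at random. A highest bidder receives the object, and every
bidder pays her bid. Ties are broken by an arbitrary rule. In an equilibrium,
each $b_i$ is almost surely a best response for $v_i$.

Fix an equilibrium. Let $J$ be the winner, let $V=\max_iv_i$, and let $I$ be
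the smallest index with $v_I=V$. We assume $\E V>0$, so that efficiency is
$\E v_J/\E V$. Let $H_i$ be the distribution function of $b_i$, and put
\[
H=\prod_iH_i,\qquad X_i=\prod_{j\ne i}H_j .
\]
Let $\bar b$ be the supremum of the support of $H$. Let $Q$ and $\hat X_i$ be
the least concave majorants of $H$ and $X_i$ on $[0,\infty)$. Using right
derivatives, define on $(0,\bar b)$
\[
w=1/Q',\qquad \varphi_i=1/\hat X_i',\qquad \hat H_i=Q/\hat X_i .
\]
The functions $w$ and $\varphi_i$ are nondecreasing and right-continuous, and
they are finite by Lemma~\ref{lem:structure}. We call $w(b)$ the shadow value
of $b$. We set $w(0)=0$, $\hat H_i(0)=H_i(0)$ and $\hat H_i(\bar b)=1$, and we
write $Y=w(b_J)$. For $t>0$, let
\[
\beta_t=\inf\{b\in(0,\bar b):w(b)>t\},
\]
with $\beta_t=\bar b$ if the set is empty. Finally, $x_+=\max\{x,0\}$.

\subsection{Preliminaries}

The first lemma records familiar properties of all-pay equilibria in the
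generality that we need.

\begin{lem}\label{lem:structure}
In any equilibrium the following hold.
\begin{enumerate}[label=(\roman*).]
\item If all bids are zero, then $v_J=V$ almost surely.
\item The bound $\bar b$ is finite. Each $H_i$ is positive and locally
Lipschitz on $(0,\infty)$. Every $b\in(0,\bar b]$ lies in the supports of at
least two bidders.
\item $X_i=\hat X_i$ on the support of $H_i$. Almost surely,
$v_i\le\varphi_i(b)$ for all $b\in(b_i,\bar b)$, and $v_i=\varphi_i(b_i)$ if
$b_i>0$.
\item We may write $v_i=v_i(s_i)$ and $b_i=b_i(s_i)$, where both functions are
nondecreasing and the quantiles $s_i$ are independent and uniform on $[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
In Appendix~\ref{app:structure}.
\end{proof}

By (i), an equilibrium with $\bar b=0$ is efficient, so we assume $\bar b>0$.
The next lemma relates each bidder to the outsider.

\begin{lem}\label{lem:shadow}
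For every bidder $j$ the following hold.
\begin{enumerate}[label=(\roman*).]
\item $H_j\le\hat H_j\le\min\{1,\varphi_j/w\}$ on $(0,\bar b)$.
\item For every $i\ne j$, almost everywhere on $(0,\bar b)$,
\[
\frac{H_j'}{H_j}\le\frac1{Q\max\{w,\varphi_i\}} .
\]
\item At every $\beta_t$ we have $Q=H$, $\hat X_j=X_j$ and $\hat H_j=H_j$.
Moreover,
\[
\E Y=\int w\,d(H_j\hat X_j)=\bar b .
\]
\end{enumerate}
\end{lem}
\begin{proof}
In Appendix~\ref{app:shadow}.
\end{proof}

\begin{rem}\label{rem:share}
Suppose that $H$ is smooth and concave, and that bidder $j$ accounts for a
share $\sigma>0$ of the wins at bid $b$. Her first-order condition gives
$\varphi_j/w=H_j/(1-\sigma)$. Thus her value is below the shadow value exactly
when $\sigma$ is smaller than the probability $1-H_j(b)$ that she bids higher.
\end{rem}

We next limit how often the highest-valued bidder loses to bids with low
shadow values. For a bidder $i$ and a quantile $s$, define
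\[
G_{i,s}(\beta)=\Pr\bigl(I=i\text{ and }b_k\le\beta\text{ for all }k\ne i
\,\big|\,s_i=s\bigr).
\]
Given $s_i=s$, the event $I=i$ requires each other quantile $s_k$ to lie below
a threshold $f_k(s)$ that is nondecreasing in $s$. Hence
\begin{equation}\label{eq:G}
G_{i,s}(\beta)=\prod_{k\ne i}\min\{f_k(s),H_k(\beta)\},
\end{equation}
which is nondecreasing in both $s$ and $\beta$.

\begin{lem}\label{lem:lose}
For almost every $s$ the following holds, with $v=v_i(s)$ and $G=G_{i,s}$. If
$b_i(s)\le\beta\le\bar b$ and $X_i(\beta)=\hat X_i(\beta)$, then
\[
\int_\beta^{\bar b}\Bigl(\frac vw-1\Bigr)_+dG
\le\bigl(1-\hat H_i(\beta)\bigr)G(\beta)\le(1-s)G(\beta).
\]
In particular, this holds for $\beta=b_i(s)$.
\end{lem}
\begin{proof}
The integrand is nonincreasing, and it is positive on an interval with
endpoints $\beta$ and some $\beta^*\ge\beta$. Since $X_i\le\hat X_i$ with
equality at $\beta$, and since $v\le\varphi_i$ above $\beta$,
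\[
\int_\beta^{\bar b}\Bigl(\frac vw-1\Bigr)_+dX_i
\le\int_\beta^{\beta^*}\Bigl(\frac vw-1\Bigr)d\hat X_i
\le\int_\beta^{\beta^*}(Q'-\hat X_i')\,db
\le\hat X_i(\beta)-Q(\beta).
\]
The last step uses $Q\le\hat X_i$ at $\beta^*$. The right side equals
$(1-\hat H_i(\beta))X_i(\beta)$. By \eqref{eq:G}, the ratio $G/X_i$ is
nonincreasing and at most one. If $X_i(\beta)>0$, then
$dG\le(G(\beta)/X_i(\beta))\,dX_i$ above $\beta$, which gives the first
inequality. If $X_i(\beta)=0$, it follows from $dG\le dX_i$. The second
inequality holds because $\hat H_i(\beta)\ge H_i(\beta)\ge s$.
\end{proof}

\section{The efficiency guarantee}\label{sec:guarantee}

We begin with a bound that sets aside the loss caused by winners below the
shadow value.

\begin{thm}\label{thm:first}
In any equilibrium,
\[
\E[V-v_J]\le(6\ln2-4)\,\E V+\E(Y-v_J)_+ .
\]
In particular, if $v_J\ge Y$ almost surely, then efficiency is at least
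$5-6\ln2>0.8411$.
\end{thm}
\begin{proof}
In Appendix~\ref{app:first}.
\end{proof}

To control the last term, we assign a charge to the winner. Let
$g:[0,\infty)\to[0,\infty)$ be convex, continuously differentiable on $[0,1]$,
and zero on $[1,\infty)$. For $0\le h<1$ and $\nu\ge h$, define
\[
S(h,\nu)=\frac{g(h)-g(\nu)}{\nu-h},\qquad
T(h,\nu)=-g(h)-hg'(h)-hS(h,\nu),
\]
with $S(h,h)=-g'(h)$. Both functions are bounded.

Suppose that bidder $j$ wins with a bid $b>0$. Evaluating all functions at
$b$, put
\[
h=H_j,\qquad \nu=\frac{\varphi_j}w,\qquad
\kappa=\min\Bigl\{1.4,\ \max\Bigl\{1,\ \max_{i\ne j}\frac{\varphi_i}w\Bigr\}\Bigr\}.
\]
Thus $h$ is the winner's quantile, which is almost surely below one, and
$\nu=v_J/Y$. The number $\kappa$ measures the strength of her strongest rival.
By Lemma~\ref{lem:shadow}(i), there is $\theta\in[0,1]$ with
\[
\hat H_j=(1-\theta)h+\theta\nu ,
\]
and we take $\theta=0$ if $\nu=h$. The winner's \emph{charge} is $Yc$, where
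\begin{equation}\label{eq:c}
c=(1-\theta)\Bigl(T(h,\nu)-\kappa\,\frac{hg(\nu)}\nu\Bigr)-\theta(1+\kappa)g(\nu).
\end{equation}
If $b_J=0$, we set $c=0$. The charges are only an accounting device and do not
affect the game.

\begin{lem}\label{lem:charge}
For every such $g$,
\[
\E[Yc]\ \ge\ R:=\sum_j\int_0^\infty H(\beta_t)\,g\bigl(H_j(\beta_t)\bigr)\,dt .
\]
\end{lem}
\begin{proof}
In Appendix~\ref{app:charge}.
\end{proof}

To see the idea, let $H$ be concave and run through the bids from the top
down. Bidder $j$ holds a fund of size $wHg(H_j)$, which starts at zero. Her
charges cover the changes in the fund at a fixed shadow value, and a negative
charge draws on it. When the shadow value falls, part of the fund is released,
and $R$ is the total amount released. The weight $\theta$ corrects for ranges
of bids on which $H$ lies below its concave majorant.

From now on we use
\begin{equation}\label{eq:g}
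g(h)=\frac{0.18}{h+0.2}-0.2h+0.03+0.02\,(6h-5)_+^2\qquad(0\le h\le1).
\end{equation}
This function is convex, with $g(1)=0$ and left derivative $-0.085$ at one. Its
extension by zero therefore meets the requirements above. We also put
\[
r(s)=\frac{(0.33-0.55s)_+}{1-s},\qquad m(s)=0.391-0.61\,r(s),\qquad
K(h)=\int_0^hr(s)\,ds .
\]
Note that $0\le r\le0.33$. The next lemma concerns only these explicit
functions.

\begin{lem}\label{lem:numbers}
The following inequalities hold.
\begin{enumerate}[label=(\roman*).]
\item For $0<h<1$, $\nu\ge h$ and $1\le\kappa\le1.4$,
\[
1-\nu+T(h,\nu)-\kappa\,\frac{hg(\nu)}\nu\le0.372-0.2\kappa .
\]
If $5/6\le h\le\nu\le1$, the left side is also at most $1-h$.
\item There are bounded functions $k\ge0$ and $d$ on $(0,1)$ such that
\begin{gather*}
T(s,\nu)+(1-s)r(s)\le k(s)\,\nu\quad\text{for all }\nu\ge1,\\
k(s)+(1-s)m(s)+0.007\,r(s)-0.2\le d(s).
\end{gather*}
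They satisfy $d(s)\ge0$ for $s\le5/6$, $d(s)\ge0.8-s$ for $s>5/6$, and
$\int_\eta^1d(s)\,ds\le0$ for every $\eta\in[0,1]$.
\item $(0.993-h)_+K(h)\le hg(h)$ for $0\le h\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
In Appendix~\ref{app:numbers}.
\end{proof}

These lemmas lead to the main result.

\begin{thm}\label{thm:main}
Every equilibrium of the all-pay auction with independent private values
satisfies $\E v_J\ge\frac45\,\E\max\{V,Y\}$. In particular, its efficiency is
at least $4/5$.
\end{thm}
\begin{proof}
In Appendix~\ref{app:main}.
\end{proof}

The three parts of Lemma~\ref{lem:numbers} have separate roles. Part (i) says
that, net of her charge, every winner is worth at least $0.828$ times the
shadow value. She is worth more when a strong rival is present, because such a
rival limits her share of the wins. What remains is the loss that the
highest-valued bidder suffers when she is outbid, together with the charge she
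pays when she wins. Lemma~\ref{lem:lose} and part (ii) bound the sum of these
by one fifth of her value, up to two corrections. The first is proportional to
$d(s)$. It is nonpositive on average, since higher quantiles have higher
values and win more often. The second is covered by the released funds $R$, by
part (iii).

\section{Inefficient equilibria}\label{sec:example}

Consider one bidder, labeled $0$, who faces $n$ bidders with the known value
$a=0.57$. Let $x$ be an increasing concave function on $[0,a]$ with $x(0)>0$
and $x(a)=1$. Define bid distributions on $[0,a]$ by
\begin{equation}\label{eq:example}
H_0(b)=\frac ba\,x(b)^{1/n-1},\qquad H_j(b)=x(b)^{1/n}\quad(1\le j\le n).
\end{equation}
The function $H_0$ is increasing because $b/x(b)$ is. For $j\ge1$ we have
$X_j(b)=b/a$, so these bidders are indifferent among all bids in $[0,a]$. For
bidder $0$ we have $X_0=x$, so a bid $b\in(0,a)$ is optimal for the value
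$1/x'(b)$. Giving her that value when she bids $b$ makes \eqref{eq:example} an
equilibrium.

The choice $x(b)=0.43+b$ gives the complete-information example of
\citet{CST}. Its efficiency tends to $0.84377\ldots$ as $n\to\infty$. Here $H$
is convex on $[0,a]$, so $w=a$ on $(0,a)$ and $v_J\ge Y$. The second statement
of Theorem~\ref{thm:first} therefore cannot be improved by as much as $0.003$.

Adding a rare weak type of bidder $0$ lowers efficiency further.

\begin{thm}\label{thm:example}
There are equilibria with efficiency below $0.8434$.
\end{thm}
\begin{proof}
In Appendix~\ref{app:example}.
\end{proof}

The other bidders expect a strong opponent, and they often all bid zero. The
weak type takes the object in those cases, although each of them values it
about ten times as much.

\section{Conclusion}\label{sec:conclusion}

An all-pay auction with independent private values loses at most one fifth of
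the attainable value through misallocation, however asymmetric the bidders
are. It can lose more than $15.66$ percent, so its worst case is below that of
the first-price auction, but by less than seven percentage points.

The exact constant remains open. By Theorem~\ref{thm:first}, an example with
efficiency below $0.841$ would have to rely on winners whose values are below
the shadow value. Such winners add only about $0.0004$ to the relative loss in
our example, and we expect the truth to be near the upper end of the interval.

\appendix
\section*{Appendix}

\section{Proofs for the preliminaries}

\subsection{Proof of Lemma~\ref{lem:structure}}\label{app:structure}

A bid $b$ by bidder $i$ wins with probability at most $X_i(b)$, and every
higher bid wins with probability at least $X_i(b)$. Hence, almost surely:
\begin{enumerate}[label=(\alph*)]
\item $b_i$ maximizes $v_iX_i(b)-b$;
\item if $v_i>0$, then $b_i$ wins with probability exactly $X_i(b_i)$.
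\end{enumerate}
By (a), $v_i=0$ implies $b_i=0$. If $v_i>0$, then $X_i(b_i)=\hat X_i(b_i)$ and
$1/v_i$ is a supergradient of $\hat X_i$ at $b_i$.

By (b), a bidder with positive value almost surely wins whenever her bid is
among the highest. This proves (i). For (iv), suppose that $v>v'$ have
maximizers $b<b'$ in (a). Adding the two optimality conditions gives
$X_i(b)=X_i(b')$, so $b'$ is not a maximizer. Thus $v_i$ and $b_i$ are
comonotone.

\emph{There are no atoms above zero.} Suppose that $H_j$ has an atom at $b>0$.
Then $X_j(b)>0$ by (a), and no other bidder has an atom at $b$ by (b). For
$k\ne j$, the function $X_k$ jumps at $b$ while $\hat X_k$ is continuous
there. So $X_k<\hat X_k$ on some interval $(b-\epsilon,b)$, and $k$ does not
bid in it. Then $X_j$ is constant on $(b-\epsilon,b]$, contrary to (a).
Consequently each $X_i$ is continuous, and $X_i=\hat X_i$ on the support of
$H_i$.

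\emph{Supports.} Let $b>0$ lie in the support of $H_j$. Then $\hat X_j$ has
positive supergradients at points arbitrarily near $b$, so it is strictly
increasing on $[0,b]$. Hence $X_j(b')<X_j(b)$ for all $b'<b$. It follows that
$b$ lies in the support of another bidder, and that the union of the supports
has no gap ending at $b$. So every positive $b\le\bar b$ lies in two supports.
As $X_j(b)>0$ for two different $j$, we have $H(b)>0$. It also follows that
$X_i<1$ on $[0,\bar b)$, so $w$ and $\varphi_i$ are finite. Part (iii) now
follows from the supergradient property, because $\hat X_i$ has only countably
many kinks.

\emph{Lipschitz continuity.} Given $j$ and $0<b<\bar b$, choose $k\ne j$ with
$b$ in the support of $H_k$. For $b'>b$,
\[
\frac{H_j(b')}{H_j(b)}\le\frac{X_k(b')}{X_k(b)}
\le\frac{\hat X_k(b')}{\hat X_k(b)}\le\frac{b'}b .
\]

\emph{Bids are bounded.} Almost everywhere on the support of $H_j$ we have
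$X_j'=\hat X_j'>0$, and so $H'>0$ and $\varphi_jX_j=X_j/X_j'\ge H/H'$. Since
$\sum_jH_j'\ge H'$,
\[
\infty>\E v_J\ge\int_0^{\bar b}\sum_j\varphi_jX_jH_j'\,db\ge\int_0^{\bar b}H\,db .
\]
Hence $\bar b<\infty$.\qed

\subsection{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

Each majorant is continuous and agrees with the original function at $0$ and
$\bar b$. It is affine on each component of the set where the two differ.

Since $H\le X_j$, we have $Q\le\hat X_j$. We claim that $H_j\hat X_j\le Q$.
Where $X_j=\hat X_j$, the left side is $H$. On a component of
$\{X_j<\hat X_j\}$, the function $H_j$ is constant. So $H_j\hat X_j$ is affine
there and equals $H$ at both ends, and it lies below $Q$. This proves
$H_j\le\hat H_j\le1$.

We use the following observation twice. Let $0\le b_0<b<\bar b$, and let $L$
be an affine function with $L(b_0)=H(b_0)$ and $L(b)\ge H_k(b)\hat X_k(b)$.
Then
\[
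\hat X_k(b_0)\ge\frac{H(b_0)}{H_k(b)}\ge\frac{L(b_0)}{L(b)}\hat X_k(b),
\]
and concavity gives
\begin{equation}\label{eq:chord}
\frac{\hat X_k'(b)}{\hat X_k(b)}
\le\frac{1-L(b_0)/L(b)}{b-b_0}=\frac{L'}{L(b)} .
\end{equation}

(i) The remaining inequality is $\hat X_j'/\hat X_j\le Q'/Q$, or equivalently
$\hat H_j'\ge0$. On a component of $\{H<Q\}$, it is \eqref{eq:chord} with
$L=Q$ and $b_0$ the left endpoint. On $\{H=Q\}$, the nonnegative function
$\hat H_j-H_j$ vanishes, so $\hat H_j'=H_j'\ge0$ almost everywhere there.
Right-continuity extends the inequality to all of $(0,\bar b)$.

(ii) For $k\ne j$, almost everywhere on $\{X_k=\hat X_k\}$,
\[
H_j'/H_j\le X_k'/X_k=\hat X_k'/\hat X_k .
\]
If $X_i(b)=\hat X_i(b)$, take $k=i$. Otherwise take $k\ne j$ with $b$ in the
support of $H_k$, and apply \eqref{eq:chord} with $L=H_i\hat X_i$ on the
component of $\{X_i<\hat X_i\}$ containing $b$. This is allowed because
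$H_k\hat X_k=H\le L$ at $b$. In both cases,
$H_j'/H_j\le\hat X_i'/\hat X_i=1/(\varphi_i\hat X_i)$. By (i),
$\varphi_i\hat X_i\ge Q\max\{w,\varphi_i\}$.

(iii) The equalities are clear if $\beta_t$ is $0$ or $\bar b$. Otherwise $w$
is not constant near $\beta_t$, so $H=Q$ there. Then $H\le H_j\hat X_j\le Q$
gives the other two. By Fubini's theorem, the integrals of $w$ against $dH$,
$d(H_j\hat X_j)$ and $dQ$ all equal $\int_0^\infty(1-Q(\beta_t))\,dt$. The last
of the three is $\bar b$.\qed

\section{Proofs for the efficiency guarantee}

\subsection{Proof of Theorem~\ref{thm:first}}\label{app:first}

By Lemma~\ref{lem:structure}(i),
\[
V-v_J\le(V-Y)_+\mathbf 1\{I\ne J,\ b_J>0\}+(Y-v_J)_+ .
\]
For $\rho>0$ and $z\in[0,1]$, the AM--GM inequality gives
$1-\rho\le z^2+(1-z)^2(1/\rho-1)$. Fix $i$ and $s$, and write $v=v_i(s)$,
$b=b_i(s)$ and $G=G_{i,s}$. Choose $z=z(s)=\sqrt{1-s}/(1+\sqrt{1-s})$, so that
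$(1-z)^2(1-s)=z^2$. Taking $\rho=w/v$ and using Lemma~\ref{lem:lose},
\[
\int_b^{\bar b}(v-w)_+\,dG\le vz^2\bigl(G(\bar b)-G(b)\bigr)+vz^2G(b)=z^2vG(\bar b).
\]
The factor $z(s)^2$ is decreasing in $s$, and $v_i(s)G_{i,s}(\bar b)$ is
nondecreasing. By Chebyshev's integral inequality, the integral of the right
side over $s$ is at most $\E[V\mathbf 1\{I=i\}]\int_0^1z^2\,ds$. Finally,
\[
\int_0^1z^2\,ds=\int_0^1\frac{2u^3}{(1+u)^2}\,du=6\ln2-4 .
\]
Summing over $i$ proves the theorem.\qed

\subsection{Proof of Lemma~\ref{lem:charge}}\label{app:charge}

Fix $j$. Regard $h=H_j$, $x=\hat X_j$, $\nu$, $\theta$ and $\kappa$ as
functions of the bid, and put
\[
M=hg(h)x,\qquad e=Q-hx=\theta(\nu-h)x\ge0 .
\]
The functions $h$, $x$, $M$ and $e$ are absolutely continuous on $[0,\bar b]$.
Since $Q'=\nu x'$, we have $e'=(\nu-h)x'-xh'$ almost everywhere. Where
$h<\min\{1,\nu\}$,
\[
(\nu-h)S=g(h)-g(\nu),\qquad (\nu-h)\,\partial_hS=g'(h)+S .
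\]
Hence every integrand below is bounded by a constant times $w\,(hx)'$, which is
integrable by Lemma~\ref{lem:shadow}(iii).

\emph{Step 1: The released funds.} As $M(\bar b)=0$, Fubini's theorem and
Lemma~\ref{lem:shadow}(iii) give
\begin{equation}\label{eq:release}
-\int_0^{\bar b}wM'\,db=\int_0^\infty M(\beta_t)\,dt
=\int_0^\infty H(\beta_t)g\bigl(H_j(\beta_t)\bigr)\,dt=:R_j .
\end{equation}

\emph{Step 2: The set where $e>0$.} Consider a component of $\{e>0\}$. On it
$H<Q$, so $w$ is constant and $\nu$ is nondecreasing. Also $h<\min\{1,\nu\}$,
by Lemma~\ref{lem:shadow}(i). In this region $S$ is continuously
differentiable in $h$ and locally Lipschitz in $\nu$. It is nonincreasing in
$\nu$ because $g$ is convex. So changes in $\nu$ can only lower $hSe$. As
$hSe$ tends to zero at both ends of the component, the chain rule for
functions of bounded variation gives
\begin{equation}\label{eq:iron}
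\int w\bigl[hSe'+(S+h\,\partial_hS)\,e\,h'\bigr]db\ge0
\end{equation}
over the component. On $\{e=0\}$ we have $e'=0$ almost everywhere, and we read
the integrand as zero. So \eqref{eq:iron} holds over $(0,\bar b)$.

\emph{Step 3: Adding up.} By \eqref{eq:release} and \eqref{eq:iron},
$\int w\Lambda\,db\ge R_j$, where
\[
\Lambda=-M'+hSe'+(S+h\,\partial_hS)\,e\,h' .
\]
Almost everywhere on $\{h=1\}$ we have $\Lambda=h'=0$. On $\{h<1\}$, the
identities above give, almost everywhere,
\begin{align*}
\Lambda&=-hg(\nu)x'+xh'\Bigl[T(h,\nu)+\theta\bigl(g(h)-g(\nu)+hg'(h)+hS\bigr)\Bigr]\\
&=-hg(\nu)x'+xh'\bigl[(1-\theta)T(h,\nu)-\theta g(\nu)\bigr].
\end{align*}
Lemma~\ref{lem:shadow}(ii) gives $h\ge\kappa wQh'$. Therefore
\[
hx'=\frac h{\nu w}\ge\frac{\kappa Qh'}\nu
=\kappa\Bigl((1-\theta)\frac h\nu+\theta\Bigr)xh' .
\]
Comparing with \eqref{eq:c}, we obtain $\Lambda\le c\,xh'$. Since $x=X_j$ on
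the support of $H_j$,
\[
\E[Yc\,\mathbf 1\{J=j\}]=\int_0^{\bar b}wc\,xh'\,db\ge R_j .
\]
Summing over $j$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:numbers}}\label{app:numbers}

We use two elementary facts. First, if $f(x)+Lx^2/2$ is convex on $[x_0,x_1]$
with $L\ge0$, then on that interval
\begin{equation}\label{eq:interp}
f\le\max\{f(x_0),f(x_1)\}+L(x_1-x_0)^2/8 .
\end{equation}
We call the last term the interpolation error. Second, write $p=1-h$ and
$\gamma(h)=hg(h)/p$. For $\nu\ge1$,
\begin{equation}\label{eq:T}
T(h,\nu)=-(hg)'-\frac{hg}{\nu-h}=\frac{\gamma\,(\nu-1)}{\nu-1+p}-p\gamma' .
\end{equation}
Maximizing over $\nu\ge1$ gives, for any $\lambda>0$,
\begin{equation}\label{eq:Tmax}
T(h,\nu)-\lambda(\nu-1)\le\bigl(\sqrt\gamma-\sqrt{\lambda p}\bigr)_+^2-p\gamma' .
\end{equation}

From \eqref{eq:g},
\[
\gamma(h)=\frac{0.15h}{h+0.2}+
\begin{cases}0.2h-0.02h/p,&h\le5/6,\\ h(0.72p-0.04),&h\ge5/6.\end{cases}
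\]
So $\gamma$ is concave on each of the two intervals. For $h\ge5/6$,
\begin{equation}\label{eq:ramp}
0.085+0.6p\le\gamma\le0.085+0.74p-0.72p^2,\qquad -\gamma'\le0.74-1.44p .
\end{equation}
Here the lower bound follows from concavity, $\gamma(1)=0.085$ and
$\gamma(5/6)>0.185$. The other two follow from
$-\gamma'=0.76-1.44p-0.03/(h+0.2)^2$. All computed entries in the tables below
are rounded upward.

\medskip
\noindent\textbf{Part (i).} Denote the left side by $E_\kappa(h,\nu)$. It is
affine in $\kappa$, so for the first claim it suffices to prove
$E_{1.4}\le0.092$ and $E_0\le0.372$.

For $h\le5/6$ and $h<\nu\le1$,
\begin{equation}\label{eq:E0}
E_0=0.97-\nu+0.2h-\frac{0.036}{(h+0.2)^2}-\frac{0.18h}{(h+0.2)(\nu+0.2)}
+\frac{0.02h(6\nu-5)_+^2}{\nu-h}.
\end{equation}
Differentiation shows that $\partial_hE_0\ge0.2$ there. If also $\nu\ge0.7$,
then $1.4g(\nu)/\nu\le0.18$, so $E_{1.4}$ is increasing in $h$ as well.

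\emph{Case 1: $\nu\le0.7$.} The last term of \eqref{eq:E0} is absent, and we
use the resulting formula for $E_{1.4}$ for all $h\in[0,0.7]$. The function
$0.18/(\nu+0.2)$ lies above its tangent $\alpha-\alpha_1\nu$ at a point
$\nu_0$. Hence also $g(\nu)\ge\alpha+0.03-(\alpha_1+0.2)\nu$. Insert both
bounds, put $z=h/(h+0.2)$, and apply AM--GM to the terms in $\nu$ and $1/\nu$.
This gives $E_{1.4}(h,\nu)\le B(h)$, where
\[
B(h)=0.97+(0.48+1.4\alpha_1)h-\frac{0.036}{(h+0.2)^2}-\alpha z
-2\sqrt{1.4(\alpha+0.03)\,h\,(1-\alpha_1z)} .
\]
For $h\le0.5$ we take $\nu_0=0.55$, so $(\alpha,\alpha_1)=(0.416,0.32)$. For
$h=0.7$ we take $\nu_0=0.7$, so $(\alpha,\alpha_1)=(16/45,2/9)$. For fixed
$\nu$, we apply \eqref{eq:interp} to $E_{1.4}(\cdot,\nu)$ between consecutive
nodes, with $L=0.216/(h+0.2)^4$ evaluated at the left node. Each error is
listed under its left node.
\[
{\small\setlength{\arraycolsep}{4pt}
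\begin{array}{c|cccccccccc}
h&0&.03&.06&.1&.15&.2&.3&.4&.5&.7\\\hline
B(h)&.070&-.004&.025&.052&.069&.075&.077&.078&.082&.085\\
\text{error}&.016&.009&.010&.009&.005&.011&.005&.003&.005&
\end{array}}
\]
On every interval the resulting bound is at most $0.09$.

\emph{Case 2: $0.7\le\nu\le5/6$.} By monotonicity in $h$,
$E_{1.4}\le1-\nu-2.4g(\nu)$. This concave function has value $0.084$ and slope
$1/75$ at $0.7$. So it is at most $0.086$.

\emph{Case 3: $5/6\le\nu\le1$.} For $5/6\le h\le\nu$,
\begin{equation}\label{eq:A}
E_0=1-\nu+h(\nu-h)A-g(h),\qquad A=0.72+\frac{0.18}{(h+0.2)^2(\nu+0.2)}\le0.8832 .
\end{equation}
On this range
$\partial_hE_{1.4}\le(\nu-2h)A-g'(h)\le-0.48+0.37<0$. Hence the maximum over
all $h$ is at $h=5/6$. Put $u=1-\nu$. We have $g(5/6)>0.0375$ and
$g(\nu)\ge0.085u+0.82u^2$. As $1/\nu\ge1+u$, it follows that
$g(\nu)/\nu\ge0.085u+0.9u^2$. Thus
\begin{align*}
E_{1.4}&\le u+0.736\bigl(\tfrac16-u\bigr)-0.0375-\tfrac76(0.085u+0.9u^2)\\
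&\le0.0852+0.165u-1.05u^2<0.092 .
\end{align*}

\emph{Case 4: $\nu\ge1$.} By \eqref{eq:Tmax},
$E_{1.4}\le(\sqrt\gamma-\sqrt p)_+^2-p\gamma'$.

Let $p\ge1/6$. Then $-p\gamma'\le0.02/p-0.2p<0.087$. The tangent to $\gamma$ at
$h=0.8$ gives $\gamma\le0.2+0.27(p-0.2)\le\max\{p,0.2\}$. So the square is at
most $(\sqrt{0.2}-\sqrt{1/6})^2<0.002$.

Let $0.12\le p\le1/6$. By \eqref{eq:ramp}, $-p\gamma'<0.084$, and the square is
at most $(\sqrt{0.189}-\sqrt{0.12})^2<0.008$.

Let $p\le0.12$. Then $\sqrt\gamma\le0.292+1.27p$ and $\sqrt p\ge2.8p$. So
$E_{1.4}\le(0.292-1.53p)^2+0.74p-1.44p^2<0.086$.

This proves $E_{1.4}\le0.092$. Next, for $\nu\le5/6$, monotonicity in $h$ and
AM--GM give
\[
E_0\le1-\nu-g(\nu)=1.13-0.8(\nu+0.2)-\frac{0.18}{\nu+0.2}\le1.13-2\sqrt{0.144}<0.372 .
\]
For $\nu\ge5/6$, we have $E_0\le E_{1.4}+1.4g(5/6)<0.372$. Finally, the second
claim of (i) follows from \eqref{eq:A}, because $hA\le1$.

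\medskip
\noindent\textbf{Part (ii).} We now write $p=1-s$.

\emph{The range $s\le5/6$.} Let $k$ be piecewise linear, with $k(0)=0$ and the
values in the next table. Put
\[
y(s)=-(sg(s))'+p\,r(s)=0.4s-0.03-\frac{0.036}{(s+0.2)^2}+(0.33-0.55s)_+ .
\]
By \eqref{eq:T}, the first inequality of (ii) reads
$y-sk\le k(\nu-s)+sg(s)/(\nu-s)$. It holds for $s\le0.15$, where $y$ is
increasing and $y(0.15)<0$. For $s\ge0.15$ it follows by AM--GM once we show
that
\[
\Phi(s):=y(s)-sk(s)-2\sqrt{sg(s)k(s)}\le0 .
\]
Between consecutive nodes the square root is concave, being the geometric mean
of two concave functions. So \eqref{eq:interp} applies with
$L=0.216/(s+0.2)^4+2k'$, where $s$ is the left node and $k'$ is the slope of
$k$ on the interval.
\[
{\small\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc}
s&.15&.2&.25&.3&.4&.5&.6&.7&.8\\\hline
k&.012&.016&.02&.03&.042&.046&.05&.087&.136\\
\Phi&-.079&-.033&-.0074&-.0069&-.0064&-.0026&-.0035&-.0034&-.0023\\
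\text{error}&.0046&.0027&.0018&.0047&.0022&.0013&.0016&.0017&.0003\\
d_0&-.0016&-.001&-.0003&.0064&.0117&.0091&.0064&.0043&.0142
\end{array}}
\]
At the last node, $s=5/6$, we take $k=0.157$, which gives $\Phi\le-0.0013$ and
$d_0\le0.0222$. Thus $\Phi<0$ throughout.

The function $d_0$ in the table is $d_0=k+0.391p-0.59\,p\,r-0.2$. It is linear
between nodes, with $d_0(0)=-0.0037$. Put $d=(d_0)_+$. Since $p\ge0.4$ wherever
$r>0$, we have $0.007r\le0.02\,p\,r$. This gives the second inequality of (ii).
The trapezoid rule bounds the integral of $d$ from above and gives
$\int_0^{5/6}d(s)\,ds<0.005$.

\emph{The range $s>5/6$.} Here $r=0$. Put
\[
k=0.085+0.74p-1.44p^2,\qquad d=k+0.391p-0.2=-0.115+1.131p-1.44p^2 .
\]
By \eqref{eq:Tmax} with $\lambda=k$ and by \eqref{eq:ramp}, the inequality
$T\le k\nu$ follows from $\sqrt\gamma\le\sqrt{0.085}+\sqrt{kp}$. By
\eqref{eq:ramp} again, it suffices that
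\[
0.74\le0.72p+k+2\sqrt{0.085\,k/p}.
\]
For $p\le0.06$ we have $k\ge2p$, and the last term alone exceeds $0.82$. For
$0.06\le p\le1/6$ we have $k\ge\max\{p,0.124\}$, and the right side is at least
$0.043+0.124+0.583>0.74$.

On this range $d\ge p-0.2=0.8-s$. The integral of $d$ over $[1-p,1]$ is
$p(-0.115+0.5655p-0.48p^2)$. It is negative for $0<p\le1/6$, and it is below
$-0.0056$ at $p=1/6$. Together with the bound $0.005$ above, this shows that
$\int_\eta^1d(s)\,ds\le0$ for all $\eta$.

\medskip
\noindent\textbf{Part (iii).} We have $K(h)\le0.33h$ and
$K(1)=0.33+0.22\ln0.4<0.13$. On $[0,5/6]$ the function $\gamma$ is concave,
with $\gamma(0)=0$, $\gamma(0.4)=1/6$ and $\gamma(5/6)>1/6$. So $K\le\gamma$
there, which suffices. For $h\ge5/6$ and $p=1-h$, \eqref{eq:ramp} gives
\[
hg(h)\ge0.085p+0.6p^2\ge0.13\,(p-0.007)_+ ,
\]
because $0.6p^2-0.045p+0.00091$ has negative discriminant.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

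Define
\[
Z=0.8\max\{V,Y\}-v_J+Yc .
\]
It is integrable, because $c$ is bounded and $\E Y<\infty$. By
Lemma~\ref{lem:charge}, it suffices to prove that $\E Z\le R$.

\emph{Step 1: A bound for each outcome.} Suppose that $b_J>0$. In the notation
of Appendix~\ref{app:numbers},
\begin{equation}\label{eq:mix}
1-\nu+c=(1-\theta)E_\kappa(h,\nu)+\theta\bigl(1-\nu-(1+\kappa)g(\nu)\bigr).
\end{equation}
The last bracket equals $E_\kappa(\nu,\nu)$ if $\nu<1$, and it is nonpositive
otherwise. Since $v_J=\nu Y$, Lemma~\ref{lem:numbers}(i) gives
\[
Z\le0.8\max\{V,Y\}-Y+(0.372-0.2\kappa)Y .
\]
If $Y\ge V$, then $Z\le0$, because $\kappa\ge1$.

Suppose instead that $Y<V$ and $I\ne J$, and put $\rho=Y/V$. By
Lemma~\ref{lem:structure}(iii), $\varphi_I(b_J)\ge V$, so
$\kappa\ge\min\{1.4,1/\rho\}$. Hence
$Z\le V\max\{0.8-0.908\rho,\ 0.6-0.628\rho\}$. For every $r\in[0,0.33]$,
\begin{equation}\label{eq:line}
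\max\{0.8-0.908\rho,\ 0.6-0.628\rho\}
\le(0.391-0.61r)\Bigl(\frac1\rho-1\Bigr)+r(1-\rho)-0.007r .
\end{equation}
Indeed, the right side is affine in $r$. At $r=0$ and $r=0.33$, the claim
amounts to
\begin{align*}
1.191&\le0.391/\rho+0.908\rho,&0.991&\le0.391/\rho+0.628\rho,\\
0.66201&\le0.1897/\rho+0.578\rho,&0.46201&\le0.1897/\rho+0.298\rho,
\end{align*}
and each of these follows from AM--GM.

\emph{Step 2: A bound for each type.} Fix $i$ and a quantile $s$ outside a null
set. Write $v=v_i(s)$, $b=b_i(s)$, $G=G_{i,s}$, $r=r(s)$ and $m=m(s)$. Put
\begin{gather*}
\zeta_i(s)=\E\bigl[Z\,\mathbf 1\{I=i\}\,\big|\,s_i=s\bigr],\\
U_i(s)=\int_0^\infty\mathbf 1\{s\le H_i(\beta_t)\}\,
\bigl(0.993-H_i(\beta_t)\bigr)_+X_i(\beta_t)\,dt .
\end{gather*}
We claim that
\begin{equation}\label{eq:type}
\zeta_i(s)\le d(s)\,vG(b)+r\,U_i(s).
\end{equation}
Note that $H_i(b)=s$ if $b>0$.

\emph{Case 2a: $v\le w(b)$.} On the event $I=i$ we have $Y\ge V$, so $Z\le0$.
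This proves \eqref{eq:type} if $s\le5/6$, where $d\ge0$, and also if $b=0$,
where $v=0$. Let $s>5/6$ and $b>0$. The event $I=J=i$ has conditional
probability $G(b)$. On it $s=h\le\nu\le1$, so \eqref{eq:mix} and the second
claim of Lemma~\ref{lem:numbers}(i) give $1-\nu+c\le1-s$. Hence
\[
Z=w(b)(0.8-\nu+c)\le w(b)(0.8-s)\le v(0.8-s)\le v\,d(s),
\]
and \eqref{eq:type} follows.

\emph{Case 2b: $v>w(b)$.} Let $\beta^*=\inf\{\beta\in(b,\bar b):w(\beta)\ge v\}$,
with $\beta^*=\bar b$ if the set is empty. If $I=i$ and no other bid exceeds
$b$, then $Z=w(b)c-0.2v$. For $b=0$ this uses Lemma~\ref{lem:structure}(i). If
the highest other bid exceeds $\beta^*$, then $Z\le0$. Between $b$ and
$\beta^*$ we use \eqref{eq:line}. Thus
\begin{align}
\zeta_i(s)\le{}&G(b)\bigl(w(b)c-0.2v\bigr)
+mv\int_b^{\bar b}\Bigl(\frac vw-1\Bigr)_+dG\nonumber\\
&+r\int_b^{\bar b}(v-w)_+\,dG-0.007\,rv\bigl(G(\beta^*)-G(b)\bigr),\label{eq:split}
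\end{align}
where $c$ refers to a win by $i$ at $b$.

By Lemma~\ref{lem:lose}, the first integral is at most $(1-s)G(b)$. For the
second, write
\[
(v-w)_+=\int_0^v\mathbf 1\{w>t\}\Bigl(\frac vw-1\Bigr)_+dt .
\]
For $t<w(b)$ we apply Lemma~\ref{lem:lose} at $b$. For $w(b)<t<v$ we have
$b\le\beta_t\le\beta^*$, and we apply it at $\beta_t$, using
Lemma~\ref{lem:shadow}(iii). This gives
\begin{align*}
\int_b^{\bar b}(v-w)_+\,dG
&\le w(b)\bigl(1-\hat H_i(b)\bigr)G(b)+\int_{w(b)}^v\bigl(1-H_i(\beta_t)\bigr)G(\beta_t)\,dt\\
&\le w(b)\bigl(1-\hat H_i(b)\bigr)G(b)+0.007\,vG(\beta^*)+U_i(s).
\end{align*}
The last line uses $1-H_i\le0.007+(0.993-H_i)_+$, together with $G\le X_i$ and
$H_i(\beta_t)\ge s$. When we substitute into \eqref{eq:split}, the terms in
$G(\beta^*)$ cancel:
\[
\zeta_i(s)\le G(b)\Bigl[w(b)\bigl(c+r(1-\hat H_i(b))\bigr)
+v\bigl((1-s)m+0.007r-0.2\bigr)\Bigr]+r\,U_i(s).
\]
If $b>0$, then $\nu=v/w(b)>1$. So $c=(1-\theta)T(s,\nu)$ and
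$1-\hat H_i(b)\le(1-\theta)(1-s)$. By Lemma~\ref{lem:numbers}(ii), the first
term in the bracket is at most $k(s)v$. The same is true if $b=0$, since that
term is then zero. The second inequality of Lemma~\ref{lem:numbers}(ii) now
gives \eqref{eq:type}.

\emph{Step 3: Averaging over types.} The function
$s\mapsto v_i(s)G_{i,s}(b_i(s))$ is nonnegative, nondecreasing and integrable.
Its upper level sets are intervals with right endpoint one, and the integral of
$d$ over each of them is nonpositive. Hence
\[
\int_0^1d(s)\,v_i(s)G_{i,s}(b_i(s))\,ds\le0 .
\]
By Fubini's theorem and Lemma~\ref{lem:numbers}(iii),
\begin{align*}
\int_0^1r(s)U_i(s)\,ds
&=\int_0^\infty K\bigl(H_i(\beta_t)\bigr)\bigl(0.993-H_i(\beta_t)\bigr)_+X_i(\beta_t)\,dt\\
&\le\int_0^\infty H(\beta_t)\,g\bigl(H_i(\beta_t)\bigr)\,dt .
\end{align*}
Integrating \eqref{eq:type} over $s$ and summing over $i$ gives $\E Z\le R$.\qed

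\section{Proofs for the inefficient equilibria}

\subsection{Proof of Theorem~\ref{thm:example}}\label{app:example}

In \eqref{eq:example}, take $x(b)=\min\{0.345+18b,\ 0.43+b\}$. The kink is at
$b=0.005$, where $x=0.435$. Bidder $0$ has value $1/18$ when she bids below
$0.005$, and value $1$ otherwise. As $n\to\infty$, the function $H_0$ converges
uniformly to $H_\infty(b)=b/(a\,x(b))$. The probability of the low value tends
to $\eta=H_\infty(0.005)=0.020165\ldots$, and so
\[
\E V\to1-0.43\eta<0.99133 .
\]
There are two sources of loss. The high type of bidder $0$ may lose, which in
the limit costs
\[
0.43\int_{0.005}^{a}(H_\infty-\eta)\,db
=0.43\Bigl(\frac{0.565+0.43\ln0.435}a-0.565\,\eta\Bigr)>0.1513 .
\]
Her low type may win, which in the limit costs
\[
\Bigl(a-\frac1{18}\Bigr)\int_0^{0.005}x\,dH_\infty
=\Bigl(a-\frac1{18}\Bigr)\frac{0.345}{18a}\ln\frac{0.435}{0.345}>0.004 .
\]
For large $n$, efficiency is therefore below $1-0.1553/0.99133<0.8434$.\qed

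\begin{thebibliography}{99}

\bibitem[Amann and Leininger(1996)]{AL}
Amann, E. and W. Leininger (1996). Asymmetric all-pay auctions with incomplete
information: The two-player case. \emph{Games and Economic Behavior} 14, 1--18.

\bibitem[Baye et~al.(1996)]{BKV}
Baye, M.~R., D. Kovenock and C.~G. de Vries (1996). The all-pay auction with
complete information. \emph{Economic Theory} 8, 291--305.

\bibitem[Chen et~al.(2026)]{CJLT}
Chen, Z., Y. Jin, P. Lu and Z.~G. Tang (2026). The price of anarchy for
first-price auctions: A short proof of the $1-1/e^2$ lower bound.
arXiv:2612.20236.

\bibitem[Christodoulou et~al.(2015)]{CST}
Christodoulou, G., A. Sgouritsa and B. Tang (2015). On the efficiency of
all-pay mechanisms. arXiv:1508.01130.

\bibitem[Ding(2026)]{Ding}
Ding, Y. (2026). An explicit solution for the two-bidder all-pay auction with
arbitrary type distributions. arXiv:2609.14041.

\bibitem[Hartline et~al.(2014)]{HHT}
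Hartline, J., D. Hoy and S. Taggart (2014). Price of anarchy for auction
revenue. \emph{Proceedings of the 15th ACM Conference on Economics and
Computation}, 693--710. Full version: arXiv:1404.5943.

\bibitem[Hoy et~al.(2018)]{HTW}
Hoy, D., S. Taggart and Z. Wang (2018). A tighter welfare guarantee for
first-price auctions. \emph{Proceedings of the 50th ACM Symposium on Theory of
Computing}, 132--137.

\bibitem[Jin and Lu(2023)]{JL}
Jin, Y. and P. Lu (2023). First price auction is $1-1/e^2$ efficient.
\emph{Journal of the ACM} 70(5), Article 36.

\bibitem[Kroll et~al.(2026)]{KST}
Kroll, T., G. Sch\"afer and A. Tsikiridis (2026). Tight liquid welfare
guarantees for auctions with budgets. arXiv:2609.39532.

\bibitem[Parreiras and Rubinchik(2010)]{PR}
Parreiras, S.~O. and A. Rubinchik (2010). Contests with three or more
heterogeneous agents. \emph{Games and Economic Behavior} 68, 703--715.

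\bibitem[Roughgarden et~al.(2017)]{RST}
Roughgarden, T., V. Syrgkanis and \'E. Tardos (2017). The price of anarchy in
auctions. \emph{Journal of Artificial Intelligence Research} 59, 59--101.

\bibitem[Syrgkanis and Tardos(2013)]{ST}
Syrgkanis, V. and \'E. Tardos (2013). Composable and efficient mechanisms.
\emph{Proceedings of the 45th ACM Symposium on Theory of Computing}, 211--220.

\end{thebibliography}

\end{document}
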